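\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Three-point estimates without reflection]
{A short proof of the interior estimate for the quadratic Hessian equation with Dini data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the interior second derivative estimate of Hung, Liu and Trudinger for the equation $\sigma_2(D^2u)=f(x,u,Du)$, where $f$ is Dini continuous in $x$ and Lipschitz continuous in $(u,Du)$.
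The proof uses their three-point maximum principle, but needs neither the reflected variation nor the linearised operator.
Keeping the two endpoints on parallel hyperplanes gives a block diagonal lower bound for the Hessian at the middle point, and the triangle inequality does the rest.
The constant is explicit and involves no upper bound for $f$.
We also shorten the proof of their estimate for the Monge-Amp\`ere equation.
\end{abstract}


\maketitle

\section{Introduction}

Maximum principles for functions of several points allow one to estimate a solution of an elliptic equation without differentiating the equation.
Two points lead to moduli of continuity, and three points to one-sided bounds for second differences.
Early examples of the second kind are the concavity maximum principle of Korevaar \cite{Ko83} and Kennington \cite{Ke85}, in which the middle point ranges over the segment between the other two, and the semiconcavity estimates of Ishii and Lions \cite{IL90}.
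Geometric applications are described in \cite{An15,Br14}.

Hung, Liu and Trudinger \cite{HLT} recently found a three-point function that yields interior Hessian bounds under a Dini condition on the data.
The central step of their proof is a second variation in which the endpoints follow the mirror image of the motion of the middle point.
The later applications \cite{LY,Ren,HLT2} of the method also rest on this reflection.
Here we replace it by a more elementary variation, after which little computation remains.

Our main concern is the quadratic Hessian equation
\begin{equation}\label{eq:pde}
 \sigma_2(D^2u):=\tfrac12\bigl[(\Delta u)^2-|D^2u|^2\bigr]=f(x,u,Du),
\end{equation}
where $|\cdot|$ is the Hilbert-Schmidt norm and $D^2u$ lies in the cone $\Gamma_2$ of symmetric matrices $P$ with $\tr P>0$ and $\sigma_2(P)>0$.
For $f=1$, the interior Hessian bound is due to Heinz \cite{He59} for $n=2$, Warren and Yuan \cite{WY09} for $n=3$, Shankar and Yuan \cite{SY25} for $n=4$, and Li and Wu \cite{LW26} for all $n$.
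Chen, Zhou and Zhu \cite{CZZ} treated H\"older continuous $f(x)$, and Dini data were reached in \cite[Theorem 1.1]{HLT}.
We prove that theorem in the following form.

Throughout, a \emph{modulus} is a continuous nondecreasing function $\delta$ with $\delta(0)=0$, continued as a constant beyond the interval on which it is given.

\begin{theorem}\label{thm:main}
Let $u\in C^2(B_1)$, $B_1\subset\mathbb R^n$, $n\ge2$, solve \eqref{eq:pde} with $D^2u\in\Gamma_2$, $f(\cdot,u,Du)\ge1$ and $|Du|\le M$, where $M\ge1$.
Suppose there are constants $L_u,L_p\ge0$ and a modulus $\delta$ with $J=\int_0^2\delta(r)\,\frac{dr}r<\infty$ such that
\begin{equation}\label{eq:hyp}
 |f(x,z,p)-f(y,w,q)|\le\delta(|x-y|)+L_u|z-w|+L_p|p-q|
\end{equation}
whenever $x,y\in B_1$, $z,w\in u(B_1)$ and $p,q\in Du(B_1)$. Then
\begin{equation}\label{eq:main}
 \sup_{B_{1/2}}|D^2u|\le16\,nM\,e^{2J+8KM},\qquad K=1200\,nM+2L_u+4L_p.
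\end{equation}
\end{theorem}

The statement in \cite{HLT} also assumes $f\le Q$, and its constant depends on $Q$.

The arguments closest to ours are those of Lu and Yan \cite{LY} for Hessian quotients and of Ren \cite{Ren} for $\sigma_3+\alpha\sigma_2$.
They concern other equations, but they already streamline \cite{HLT} in ways that carry over to \eqref{eq:pde}, and we use several of their devices.
From \cite{LY} we take the localisation at the middle point and the use of the weighted mean $N$ of the two endpoint Hessians.
From \cite{Ren} we take the reduction to a scalar inequality for the distance profile, the use of part of the localisation term to absorb the dependence on $Du$, and the definition of the profile through its inverse.
The three-point function and the overall strategy are those of \cite{HLT}.

What is new is the way in which the three points are compared.
We let the middle point move freely between the hyperplanes through the endpoints orthogonal to the segment, and take as endpoints its projections onto these hyperplanes.
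Only the block $N'$ of $N$ transverse to the segment then enters.
To see the effect, take $f=1$ and ignore the localisation.
If $\omega$ is the profile and $d$ the length of the segment, the equation at the endpoints and at the middle point gives, respectively,
\[
 \omega'(d)\tr N'+\sigma_2(N')\ge1
 \qquad\text{and}\qquad
 \frac{\omega(d)}d\tr N'+\sigma_2(N')\le1,
\]
with $\tr N'>0$. These are incompatible when $\omega(d)>d\,\omega'(d)$.
Both inequalities come from applying the triangle inequality to $\Delta u=(|D^2u|^2+2f)^{1/2}$.
Thus the proof uses no reflection, no linearised operator and no G\aa rding inequality.
It also replaces the separate variations of the two endpoints in \cite{HLT,LY,Ren} by a single derivative, so that $\omega''$ never appears.

The reflection can also be removed from the proof of the companion result \cite[Theorem 1.2]{HLT}, a version for Dini data of Pogorelov's estimate \cite{Po78} for the Monge-Amp\`ere equation.

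\begin{theorem}\label{thm:ma}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a convex domain with $B_1\subset\Omega\subset B_n$, and let $\Omega'\Subset\Omega''\Subset\Omega$.
Let $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ be strictly convex, vanish on $\partial\Omega$ and satisfy
\[
 \det D^2u=f(\cdot,u,Du),\qquad 0<\lambda\le f(\cdot,u,Du)\le\Lambda\qquad\text{in }\Omega.
\]
Suppose that \eqref{eq:hyp} holds with $\log f$ in place of $f$ and $\Omega''$ in place of $B_1$, and that $J=\int_0^{\diam\Omega''}\delta(r)\,\frac{dr}r<\infty$.
Then $\sup_{\Omega'}|D^2u|$ is bounded in terms of $n$, $\lambda$, $\Lambda$, $\Omega'$, $\Omega''$, $\sup_{\Omega''}|Du|$, $L_u$, $L_p$ and $J$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:s2} and Lemma \ref{lem:s2}, without appeal to any outside result.
Section \ref{sec:ma} contains the changes needed for Theorem \ref{thm:ma}.
The appendix holds the two matrix lemmas, one for each equation.

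\section{The estimate for the quadratic Hessian equation}\label{sec:s2}

Translate a given point of $B_{1/2}$ to the origin. Then $u$ is defined near $\overline B_{1/2}$, and we have to bound $|D^2u(0)|$.
Write $g=\sigma_2(D^2u)\ge1$.
We set up the test function in \S\ref{ss:test}, differentiate it at a positive maximum in \S\ref{ss:var}, and show in \S\ref{ss:end} that there is no such maximum.

\subsection{The test function}\label{ss:test}

We begin with the profile.

\begin{lemma}\label{lem:profile}
Let $\mu,C_0,K>0$, and suppose that $\int_0^{16M/\mu}\delta(r)\,\frac{dr}r\le J$.
There is an increasing concave function $\omega\in C^1[0,\infty)$ with $\omega(0)=0$ and $\omega'(0)\le\mu\,e^{C_0J+8KM}$ such that, if $d>0$ and $\omega(d)<4M$, then
\begin{equation}\label{eq:profile}
 \omega'(d)\ge\mu
 \qquad\text{and}\qquad
 \frac m{d\,\omega'(d)}\ge1+C_0\,\delta(d)+Km\quad\text{for all }m\ge\omega(d).
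\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 \eta(w)=C_0\,\delta(w/\mu)+Kw,\qquad
 E(w)=\exp\int_0^w\eta(t)\,\frac{dt}t,\qquad
 A=\mu\bigl(1+\eta(4M)\bigr)E(4M),
\]
and let $\omega$ be the inverse of $w\mapsto wE(w)/A$.
This map has the increasing derivative $(1+\eta)E/A$, which equals $1/A$ at $0$ and $1/\mu$ at $4M$.
So $\omega$ is concave, $\omega'(0)=A$, and $\omega(d)=d\,\omega'(d)\bigl(1+\eta(\omega(d))\bigr)$.
If $\omega(d)<4M$, then $\omega'(d)\ge\mu$, hence $\omega(d)/\mu\ge d$ and
\[
 \frac m{d\,\omega'(d)}\ge\frac m{\omega(d)}\bigl(1+C_0\,\delta(d)+K\omega(d)\bigr)\ge1+C_0\,\delta(d)+Km.
\]
The bound for $A$ follows from $1+\eta\le e^\eta$ and $\delta(s)\le\int_s^{4s}\delta(r)\,\frac{dr}r$, with $s=4M/\mu$.
\end{proof}

Take $\mu=16M$, $C_0=2$, $K$ as in \eqref{eq:main}, and $\kappa=64M$.
On the compact set $|x|\le\frac14$, $|h|\le\frac14$, $0\le\theta\le1$, consider the continuous function
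\begin{equation}\label{eq:Z}
 Z(x,h,\theta)=\theta u(y)+(1-\theta)u(z)-u(x)-\tfrac12\theta(1-\theta)|h|\,\Phi,
\end{equation}
where
\begin{equation}\label{eq:Phi}
 y=x+(1-\theta)h,\qquad z=x-\theta h,\qquad \Phi=\omega(|h|)+\kappa|x|^2.
\end{equation}

\begin{proposition}\label{prop:reduce}
If $Z\le0$, then $|D^2u(0)|\le n\,\omega'(0)$.
\end{proposition}

\begin{proof}
For a unit vector $\nu$, Taylor's formula gives
$Z(0,r\nu,\frac12)=\frac{r^2}8\bigl(u_{\nu\nu}(0)-\omega'(0)\bigr)+o(r^2)$ as $r\downarrow0$.
Hence $u_{\nu\nu}(0)\le\omega'(0)$, and $|D^2u(0)|<\Delta u(0)\le n\,\omega'(0)$.
\end{proof}

In view of Lemma \ref{lem:profile}, the theorem follows once we know that $Z\le0$.
Suppose instead that $Z$ has a positive maximum at $(x,h,\theta)$, and set
\begin{equation}\label{eq:notation}
 d=|h|,\qquad a=\omega'(d),\qquad m=\omega(d)+\tfrac12\kappa|x|^2,\qquad b=\frac md.
\end{equation}
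The gradient bound gives $Z\le\frac12\theta(1-\theta)d\,(4M-\Phi)$.
Therefore $0<\theta<1$, $d>0$ and $\Phi<4M$.
By \eqref{eq:profile} and the concavity of $\omega$,
\begin{equation}\label{eq:chain}
 \mu d\le ad\le\omega(d)\le m\le\Phi<4M.
\end{equation}
In particular $d<\frac14$ and $|x|<\frac14$, so the maximum is interior.

\subsection{Variations at the maximum}\label{ss:var}

Rotate the coordinates so that $h=de_1$. Let
\[
 N=\theta D^2u(y)+(1-\theta)D^2u(z),
\]
and let $N'$ be $N$ with its first row and column deleted.
We first keep the middle point fixed.

\begin{lemma}\label{lem:ends}
At the maximum,
\begin{equation}\label{eq:ends}
 Du(y)-Du(z)=\tfrac12(\Phi+ad)\,e_1,\qquad |Du(y)-Du(z)|\le m,\qquad N_{11}\le a.
\end{equation}
\end{lemma}

\begin{proof}
The identity is $D_hZ=0$, divided by $\theta(1-\theta)$.
The second assertion follows from it, because $\Phi+ad\le\Phi+\omega(d)=2m$.
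Using the identity once more,
\[
 0\ge Z_{\theta\theta}=d^2N_{11}-2\bigl(Du(y)-Du(z)\bigr)\cdot h+d\,\Phi=d^2(N_{11}-a).\qedhere
\]
\end{proof}

Next we move the middle point, and let the endpoints follow only the part of its motion that is orthogonal to the segment.

\begin{lemma}\label{lem:middle}
At the maximum,
\begin{equation}\label{eq:middle}
 D^2u(x)+3\kappa d\,I\ge\diag(b,N').
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\mathbb R^n$ put $\xi'=\xi-\xi_1e_1$.
The endpoints belonging to $(x+\tau\xi,\,h,\,\theta+\tau\xi_1/d)$ are $y+\tau\xi'$ and $z+\tau\xi'$.
The second derivative of $Z$ with respect to $\tau$ at $\tau=0$ is therefore
\begin{equation}\label{eq:second}
\begin{aligned}
 &N\xi'\cdot\xi'+\frac{2\xi_1}d\bigl(Du(y)-Du(z)\bigr)\cdot\xi'-D^2u(x)\xi\cdot\xi\\
 &\qquad+\frac\Phi d\,\xi_1^2-2\kappa(1-2\theta)\,\xi_1\,x\cdot\xi-\kappa\theta(1-\theta)d\,|\xi|^2\le0.
\end{aligned}
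\end{equation}
The gradient term vanishes by \eqref{eq:ends}.
Since $2|\xi_1\,x\cdot\xi|\le\frac{|x|^2}{2d}\xi_1^2+2d|\xi|^2$, the three terms in the second line add up to at least $b\,\xi_1^2-3\kappa d|\xi|^2$.
\end{proof}

\subsection{The Dini condition and the contradiction}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition $D_xZ=0$ reads
\[
 \theta Du(y)+(1-\theta)Du(z)-Du(x)=\kappa\theta(1-\theta)d\,x,
\]
and by \eqref{eq:chain} the right side has length at most $4Md\le m$.
Together with \eqref{eq:ends}, this shows that $Du(y)$ and $Du(z)$ are within $2m$ of $Du(x)$.
Also $u(y)$ and $u(z)$ are within $Md\le m$ of $u(x)$.
With $\gamma=\min\{g(x),g(y),g(z)\}\ge1$, hypothesis \eqref{eq:hyp} gives
\[
 0\le g(x)-\gamma\le\delta(d)+(L_u+2L_p)\,m.
\]
We have $b\ge a\ge1$ by \eqref{eq:chain}, $N_{11}\le a$ by \eqref{eq:ends}, and \eqref{eq:middle}.
So Lemma \ref{lem:s2} applies with $X=D^2u(x)$ and $\varepsilon=3\kappa d$, and yields
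\[
 \frac ba\le1+2\bigl(g(x)-\gamma\bigr)+18\,n\kappa m<1+2\delta(d)+Km,
\]
because $18\,n\kappa=1152\,nM$.
As $b/a=m/(d\,\omega'(d))$, this contradicts \eqref{eq:profile}.
Hence $Z\le0$, and Proposition \ref{prop:reduce} gives \eqref{eq:main}.
\end{proof}

\section{The estimate for the Monge-Amp\`ere equation}\label{sec:ma}

Translate a given point of $\Omega'$ to the origin, and put
\[
 M=\max\Bigl\{1,\sup_{\Omega''}|Du|\Bigr\},\qquad
 \ell=\tfrac13\min\{1,\dist(\Omega',\partial\Omega'')\},\qquad
 g=\log\det D^2u.
\]
As in \cite{HLT}, we localise with $\rho(x)=u(x)-u(0)-Du(0)\cdot x\ge0$, and quote one result.
By Caffarelli's strict convexity estimate (\cite{Ca90,Ca91}; see \cite[\S2.3]{LW15}), under the hypotheses of Theorem \ref{thm:ma} there is $H=H(n,\lambda,\Lambda,\ell)>0$ such that $\rho\ge H$ on $\partial B_\ell$.

\subsection{The test function}

Apply Lemma \ref{lem:profile} with
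\[
 \mu=\frac{16M}\ell,\qquad C_0=\frac\Lambda\lambda\,e^{n\kappa},\qquad K=C_0C_1+4\kappa,
\]
where $\kappa=4M/H$ and $C_1=n\kappa+L_u+(1+\kappa)L_p$.
Define $Z$ by \eqref{eq:Z} for $|x|\le\ell$, $|h|\le\ell$ and $0\le\theta\le1$, with $\rho(x)$ in place of $|x|^2$ in \eqref{eq:Phi} and \eqref{eq:notation}.
All the points involved lie in $\overline B_{2\ell}\subset\Omega''$.
Proposition \ref{prop:reduce} is unchanged, so it again suffices to exclude a positive maximum.

At such a maximum $0<\theta<1$, $d>0$ and \eqref{eq:chain} holds as before.
Thus $d<\ell/4$ and $\rho(x)<H$, and the maximum is interior.
Take $h=de_1$.
Lemma \ref{lem:ends} remains valid, since $x$ is fixed in its proof.

\subsection{Variations at the maximum}

\begin{lemma}\label{lem:ma}
At the maximum, the matrix $X=(1+\kappa d)D^2u(x)$ satisfies
\[
 X\ge N\qquad\text{and}\qquad X_{11}\ge b-3\kappa m.
\]
\end{lemma}

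\begin{proof}
Since $D^2\rho=D^2u>0$, the first inequality follows from $D_x^2Z\le0$.
Moving the middle point along the segment, with $y$ and $z$ fixed, gives
\begin{equation}\label{eq:ma-middle}
 \Bigl(1+\tfrac12\kappa\theta(1-\theta)d\Bigr)u_{11}(x)\ge\frac\Phi d-\kappa(1-2\theta)\rho_1(x).
\end{equation}
It remains to bound $\rho_1(x)$.
By convexity and \eqref{eq:ends},
\[
 \max Z\le\theta(1-\theta)d\,\bigl(u_1(y)-u_1(z)\bigr)\le dm.
\]
As $4d<\ell$, the point $(x,4h,\frac12)$ is in the domain of $Z$.
From $Z(x,4h,\frac12)\le dm$ and $\omega(4d)\le4\omega(d)$ we get
\[
 \rho(x+2h)+\rho(x-2h)\le2\rho(x)+6dm.
\]
Both terms on the left are nonnegative, and by convexity one of them is at least $\rho(x)+2d|\rho_1(x)|$.
Hence $|\rho_1(x)|\le\rho(x)/(2d)+3m$, and \eqref{eq:ma-middle} gives the second inequality.
\end{proof}

\subsection{The Dini condition and the contradiction}

\begin{proof}[Proof of Theorem \ref{thm:ma}]
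Since $D_xZ=0$ and $|D\rho|\le2M$, the vector $\theta Du(y)+(1-\theta)Du(z)$ is within $\kappa Md\le\kappa m$ of $Du(x)$.
By \eqref{eq:ends}, $Du(y)$ and $Du(z)$ are then within $(1+\kappa)m$ of $Du(x)$.
Let $\gamma=\min\{g(x),g(y),g(z)\}$ and $t=n\kappa d+g(x)-\gamma$.
The hypotheses on $f$ and the bound $d\le Md\le m$ give
\[
 0\le t\le\delta(d)+C_1m\qquad\text{and}\qquad e^t\le C_0,
\]
so that $e^t\le1+C_0t$.
By the concavity of $\log\det$ we have $\det N\ge e^\gamma$.
Lemmas \ref{lem:ma} and \ref{lem:det}, with $0<N_{11}\le a$, now yield
\[
 \frac{b-3\kappa m}a\le\frac{X_{11}}{N_{11}}\le\frac{\det X}{\det N}\le e^t\le1+C_0\,\delta(d)+C_0C_1m.
\]
Since $a\ge1$, it follows that $b/a<1+C_0\,\delta(d)+Km$, contrary to \eqref{eq:profile}.
Therefore $Z\le0$, and $|D^2u(0)|\le n\mu\,e^{C_0J+8KM}$.
\end{proof}

\appendix

\section{Two matrix inequalities}

The first lemma takes the place of \cite[Lemma B.1]{HLT} and \cite[Lemma 2.1]{Ren}.
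Lower bounds analogous to the one for $T$ below occur in both papers.

\begin{lemma}\label{lem:s2}
Let $\gamma\ge1$, $b\ge a\ge1$ and $\varepsilon\ge0$.
Let $X,P_1,P_2\in\Gamma_2$ each have $\sigma_2\ge\gamma$, and let $N$ be a convex combination of $P_1$ and $P_2$.
If $N_{11}\le a$ and $X+\varepsilon I\ge\diag(b,N')$, then
\[
 \frac ba\le1+2\bigl(\sigma_2(X)-\gamma\bigr)+6n\varepsilon b.
\]
\end{lemma}

\begin{proof}
Write $T=\tr N'$ and $\sigma=\sigma_2(X)$.
We have $\tr P_i\ge(|P_i|^2+2\gamma)^{1/2}$, and the triangle inequality carries this over to $N$. Hence
\[
 N_{11}+T\ge\bigl(N_{11}^2+|N'|^2+2\gamma\bigr)^{1/2}.
\]
So $T>0$, and squaring gives
\begin{equation}\label{eq:lower}
 2aT+T^2-|N'|^2\ge2\gamma.
\end{equation}
In particular $aT\ge\frac12$, for otherwise the left side would be less than $1+\frac14$.

Next write $X=\diag(b,N')+P-\varepsilon I$, where $P\ge0$ and hence $|P|\le\tr P$.
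With $R=(b^2+|N'|^2+2\sigma)^{1/2}$, the triangle inequality gives
\[
 b+T+\tr P-n\varepsilon=\tr X=(|X|^2+2\sigma)^{1/2}\le R+\tr P+n\varepsilon.
\]
Thus $b+T-R\le2n\varepsilon$.
Consequently $(b+T)^2-R^2\le4n\varepsilon(b+T)$, this being trivial if $R\ge b+T$. That is,
\begin{equation}\label{eq:upper}
 2bT+T^2-|N'|^2\le2\sigma+4n\varepsilon(b+T).
\end{equation}
Subtract \eqref{eq:lower} from \eqref{eq:upper} and divide by $2aT\ge1$, to obtain
\[
 \frac ba-1\le2(\sigma-\gamma)+4n\varepsilon b+\frac{2n\varepsilon}a.
\]
The lemma follows because $1/a\le1\le b$.
\end{proof}

The second lemma is classical. A related comparison is used for the complex Monge-Amp\`ere equation in \cite{HLT2}.

\begin{lemma}\label{lem:det}
If $0<N\le X$, then $X_{11}/N_{11}\le\det X/\det N$.
\end{lemma}

\begin{proof}
For $P>0$, the quotient $\det P/P_{11}$ is the determinant of the positive definite form
$(\xi_2,\dots,\xi_n)\mapsto\min_{\xi_1}P\xi\cdot\xi$.
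This form is nondecreasing in $P$, and so is its determinant.
\end{proof}

\end{document}
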